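\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem*{out}{Outline}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Jan}{\mathcal J^{\mathrm{an}}_\beta}
\newcommand{\dd}{\tilde\partial}

\title{A short proof of hypercurrent quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Quantization Theorem of Catanzaro, Chernyak and Klein, which identifies the low temperature limit of the analytical hypercurrent with the topological hypercurrent. The proof rests on two inequalities from linear algebra and an acyclic carrier induction. It needs neither Kirchhoff-type formulas nor model categories, and it shows that the convergence is exponentially fast.
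\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Slow periodic driving of a random walk on a graph pumps a current. For generic driving, this current approaches an integer cycle as the temperature falls to zero \cite{CS09}, \cite{CKS13}. For the motion of cycles in a CW complex, the limit is rational \cite{CCK17}. In \cite{CCK20}, Catanzaro, Chernyak and Klein replaced the time circle by a parameter space of any dimension. They constructed two \emph{hypercurrents}, one from spanning trees and one from differential forms, and compared them in their Quantization Theorem. The purpose of this paper is to prove that theorem in a simpler way, starting from the definitions.

\subsection{Protocols}
Our terminology comes from \cite{CCK20}. Chains and homology have real coefficients. Let $X$ be a finite CW complex, and write $X_j$ for its set of $j$-cells. Fix a \emph{gap} $[p,q]$, which means that $0\le p\le q$ and $H_j(X)=0$ for $p<j<q$. Only the $q$-skeleton plays a role, so we assume $\dim X\le q$. Set $n=q-p$, and let $\bar C$ be the chain complex with
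\[
\bar C_j=C_{p+j}(X)\qquad (0\le j\le n)
\]
and $\bar C_j=0$ in the remaining degrees.

Let $\Sigma$ be a smooth manifold. A smooth \emph{protocol} $\gamma$ assigns a smooth function $W(x)\colon\Sigma\to\R$, its \emph{weight}, to each cell $x$ with $p\le\dim x\le q$. A singular simplex $\sigma\colon\Delta^m\to\Sigma$ is \emph{small} if, for some $k\in[0,n]$, the $(p+k)$-cells have pairwise distinct weights at every point of $\sigma(\Delta^m)$.

Throughout, $R$ is a set of small smooth singular simplices of dimension at most $n$ which is closed under taking faces. It may be infinite. We write $R_\ast$ for the chain complex that it spans.

\subsection{Quantization}
The objects to be compared are chain maps
\[
\J,\ \Jan\colon R_\ast\otimes\bar C\to\bar C .
\]
The first is any topological hypercurrent of $\gamma$ (Definition \ref{defn:top}). It is unique up to chain homotopy and can be chosen to be rational. The second is the analytical hypercurrent of the protocol $\beta\gamma$, where $\beta\ge1$ is the inverse temperature (Definition \ref{defn:an}).

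Call a function of $\beta$ \emph{negligible} if it is $O(e^{-a\beta})$ as $\beta\to\infty$ for some $a>0$.

\begin{bigthm}[Quantization; cf.~{\cite[\S10]{CCK20}}]\label{bigthm:quant}
There are linear maps $K_\beta\colon R_\ast\otimes\bar C\to\bar C$ of degree one such that
\[
\Jan(u)-\J(u)-(\partial K_\beta+K_\beta\partial)(u)
\]
is negligible for every $u\in R_\ast\otimes\bar C$. Consequently, the chain homotopy class of $\Jan$ tends to that of $\J$ as $\beta\to\infty$.
\end{bigthm}

If $u$ is a cycle of degree $n$, then both homotopy terms vanish, since $\bar C_{n+1}=0$. This gives the following.

\begin{bigadd}\label{bigadd:cycles}
If $\zeta\in R_n$ is a cycle and $c\in\bar C_0$, then $\Jan(\zeta\otimes c)$ converges exponentially fast to $\J(\zeta\otimes c)$. The limit is rational whenever $\zeta$ and $c$ are.
\end{bigadd}

\begin{rems}
(1). The theorem is phrased in \cite{CCK20} in terms of the adjoint maps $R_\ast\to\hom(\bar C,\bar C)$. The two forms are equivalent, because adjunction preserves chain maps and chain homotopies. The conclusion passes to any subcomplex of $R_\ast$ by restriction.
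\smallskip

\noindent (2). Convergence of classes refers to the quotient of the topology of simplexwise convergence by the null homotopic maps. This is the notion used in the proof in \cite[\S10.5]{CCK20}, although \cite[\S10.2]{CCK20} names the box topology. The two agree when $R$ is finite. For infinite $R$, the statement with the box topology is false in general (see \S\ref{subsec:example}).
\end{rems}

\subsection{Relation to earlier work}
We keep the overall plan of \cite{CCK20}, which is to show that the analytical hypercurrent is asymptotically supported on trees and then to appeal to a uniqueness property. Both steps are carried out differently.

In \cite{CCK20}, the first step depends on the higher Kirchhoff and Boltzmann formulas of \cite{CCK15a}, \cite{CCK15b}. These are used to expand the hypercurrent as a sum over sequences of trees, weighted by orders of torsion groups, and the terms are then estimated. Here we differentiate the orthogonality relation that defines the hypercurrent, and only one tree appears for each simplex. The two inequalities we use have known sources. Lemma \ref{lem:bound} is the bound on scaled projections of Stewart \cite{Stewart} and Todd \cite{Todd}, and its proof is a form of Stewart's sign argument. Lemma \ref{lem:tree} adapts an observation that Chernyak and Sinitsyn made for graphs \cite{CS09}.

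For the second step, \cite{CCK20} uses a model structure on a functor category, together with a reduction to a single simplex. We use the classical acyclic carrier induction \cite[\S13]{Munkres}, with coefficients in functions of $\beta$ modulo negligible ones. This produces the homotopies on all of $R$ at once. All of the lemmas are proved below.

\begin{out}
Sections \ref{sec:prelim} and \ref{sec:trees} contain the two inequalities. Sections \ref{sec:top} and \ref{sec:an} define the two hypercurrents. Theorem \ref{bigthm:quant} is proved in Section \ref{sec:quant}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{The augmented complex}
Put $H=H_0(\bar C)$. Let $\dd$ denote the boundary operator in positive degrees and the projection $\bar C_0\to H$ in degree zero. Let $Z_j\subset\bar C_j$ be the kernel of $\dd$. By the gap condition and the definition of $H$,
\begin{equation}\label{eqn:exact}
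Z_j=\dd\bar C_{j+1}\quad(0\le j<n),\qquad H=\dd\bar C_0 .
\end{equation}

\subsection{Weighted inner products}
For $v\in\bar C_j$, write $v(x)$ for the coefficient of the cell $x$, and set $|v|=\max_x|v(x)|$. Fix any norm on $H$. A function $W\colon X_{p+j}\to\R$ determines the inner product
\[
\langle v,v'\rangle_W=\sum_x e^{W(x)}v(x)v'(x).
\]
We call $v$ \emph{$W$-orthogonal} if $\langle v,z\rangle_W=0$ for all $z\in Z_j$.

\begin{lem}[cf.~\cite{Stewart}, \cite{Todd}]\label{lem:bound}
There is a constant $M$, independent of $W$, such that $|v|\le M|\dd v|$ for every $W$-orthogonal chain $v$.
\end{lem}

\begin{proof}
Suppose not. Then for some $j$ there are weights $W_i$ and $W_i$-orthogonal unit vectors $v_i\in\bar C_j$ with $\dd v_i\to0$. After passing to a subsequence, we may assume that $v_i\to z$ and that, for each $x$, the sign ($+$, $-$ or $0$) of $v_i(x)$ does not depend on $i$. Then $z$ is a nonzero element of $Z_j$, and $v_1(x)z(x)>0$ whenever $z(x)\ne0$. Hence $\langle v_1,z\rangle_{W_1}>0$, a contradiction.
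\end{proof}

\section{Spanning trees and co-trees}\label{sec:trees}

Fix $k\in[0,n]$ and a one-to-one function $W\colon X_{p+k}\to\R$.

\begin{defn}[Greedy tree]
Let $T\subset X_{p+k}$ consist of the cells $x$ for which $\dd x$ is not a linear combination of the $\dd y$ with $W(y)<W(x)$.
\end{defn}

Induction along the ordering of the cells shows that the $\dd y$ with $y\in T$ form a basis of $\dd\bar C_k$, and that for each $x\notin T$ there is a unique element
\[
z_x=x-\sum_{y\in T,\ W(y)<W(x)}a_{xy}\,y\ \in\ Z_k .
\]
The set $T$ and the numbers $a_{xy}$ depend only on the ordering. Moreover,
\begin{equation}\label{eqn:cycle}
z=\sum_{x\notin T}z(x)\,z_x\qquad\text{for all }z\in Z_k ,
\end{equation}
because the difference of the two sides lies in $Z_k$ and is supported on $T$.

\begin{rem}
The subcomplex $X^{(p+k-1)}\cup T$ is the preferred tree of \cite[\S5]{CCK20}. It is called a spanning tree there if $k>0$, and a spanning co-tree if $k=0$.
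\end{rem}

\begin{lem}[cf.~\cite{CS09}]\label{lem:tree}
Suppose that the weights of distinct $(p+k)$-cells differ by at least $\delta>0$. If $v\in\bar C_k$ is $\beta W$-orthogonal, then
\[
|v(x)|\le Ae^{-\beta\delta}|v|\qquad\text{for all }x\notin T,
\]
where $A$ depends only on the ordering of the cells.
\end{lem}

\begin{proof}
The equation $\langle v,z_x\rangle_{\beta W}=0$ reads
\[
v(x)=\sum_y a_{xy}\,e^{-\beta(W(x)-W(y))}\,v(y),
\]
and $W(x)-W(y)\ge\delta$ in each term. Take $A=\sum_{x,y}|a_{xy}|$.
\end{proof}

\section{Chain level hypercurrents}\label{sec:top}

\subsection{The tree complex}
For $\sigma\in R$, let $k_\sigma$ be the least $k\in[0,n]$ such that the $(p+k)$-cells have distinct weights at every point of $\sigma$. As a simplex is connected, the ordering of these cells is constant along $\sigma$. Let $T_\sigma$ be its greedy tree, and define a subcomplex $\tau(\sigma)\subset\bar C$ by
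\[
\tau(\sigma)_j=
\begin{cases}
\bar C_j, & j<k_\sigma;\\
\operatorname{span}T_\sigma, & j=k_\sigma;\\
0, & j>k_\sigma .
\end{cases}
\]
This is the tree functor of \cite{CCK20}. It has two properties:
\begin{itemize}
\item[(T1)] The augmented complex $\tau(\sigma)\to H\to0$ is exact.
\item[(T2)] If $\rho$ is a face of $\sigma$, then $\tau(\rho)\subset\tau(\sigma)$.
\end{itemize}
The first follows from \eqref{eqn:exact}, since $\dd$ carries $T_\sigma$ to a basis of $\dd\bar C_{k_\sigma}$. For the second, note that $k_\rho\le k_\sigma$. If equality holds, then $T_\rho=T_\sigma$. If not, then $\tau(\rho)$ is concentrated in degrees where $\tau(\sigma)$ is all of $\bar C$.

\subsection{The hypercurrent map}
Let $V$ be a real vector space. A linear map $F\colon R_\ast\otimes\bar C\to\bar C\otimes V$ is \emph{carried by $\tau$} if $F(\sigma\otimes\bar C)\subset\tau(\sigma)\otimes V$ for all $\sigma\in R$.

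\begin{defn}\label{defn:top}
A \emph{topological hypercurrent} is a chain map $\J\colon R_\ast\otimes\bar C\to\bar C$, carried by $\tau$, such that $\dd\J(\sigma\otimes c)=\dd c$ for all $0$-simplices $\sigma$ and all $c\in\bar C_0$.
\end{defn}

\begin{rem}
The hypercurrent maps of \cite[\S5]{CCK20} arise as colimits of natural maps $\bar C\otimes C_\ast(\Delta^{\dim\sigma})\to\tau(\sigma)$ which induce the identity of $H$. Each of them therefore satisfies Definition \ref{defn:top}, and Theorem \ref{bigthm:quant} applies to it.
\end{rem}

\begin{lem}[Acyclic Carriers]\label{lem:carrier}
\textup{(a).} A rational topological hypercurrent exists.

\noindent\textup{(b).} Let $F\colon R_\ast\otimes\bar C\to\bar C\otimes V$ be a chain map carried by $\tau$, with $\dd F=0$ in degree zero. Then $F=\partial K+K\partial$ for some linear map $K$ of degree one. In particular, any two topological hypercurrents are chain homotopic.
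\end{lem}

\begin{proof}
We define maps $\J$ and $K$, carried by $\tau$, on the basis elements $u=\sigma\otimes x$ by induction on the degree of $u$. By (T2), the values already assigned to $\partial u$ lie in $\tau(\sigma)$ and $\tau(\sigma)\otimes V$, respectively.

(a). In degree zero, (T1) provides $\J(u)\in\tau(\sigma)_0$ with $\dd\J(u)=\dd x$. In positive degrees we have $\dd\J(\partial u)=0$, so (T1) provides $\J(u)\in\tau(\sigma)$ with boundary $\J(\partial u)$. These linear equations have rational coefficients, so they can be solved rationally.

(b). Put $w=Fu-K\partial u\in\tau(\sigma)\otimes V$. Then $\dd w=0$. In degree zero this is the hypothesis, and in positive degrees
\[
\partial w=(F-\partial K)\partial u=K\partial\partial u=0
\]
by induction. Tensoring with $V$ preserves the exactness in (T1), so we may choose $Ku\in\tau(\sigma)\otimes V$ with $\partial Ku=w$.
\end{proof}

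\section{Analytical hypercurrents}\label{sec:an}

Fix $\beta$. A differential form with values in $\bar C_j$ will be called \emph{orthogonal} if its values at each point are $\beta W$-orthogonal for the weights $W$ at that point. The operator $\dd$ maps the $\beta W$-orthogonal chains isomorphically onto $\dd\bar C_j$, and the inverse depends smoothly on $W$.

It follows that for $c\in\bar C_0$ there are unique orthogonal forms $J_j=J_j^c\in\Omega^j(\Sigma;\bar C_j)$, $0\le j\le n$, such that
\begin{equation}\label{eqn:continuity}
\dd J_0=\dd c,\qquad \dd J_{j+1}=dJ_j\quad(0\le j<n).
\end{equation}
Indeed, suppose that $J_j$ has been found. The form $\dd J_j$ is constant or exact, so
\begin{equation}\label{eqn:closed}
\dd\,dJ_j=d\,\dd J_j=0 .
\end{equation}
If $j<n$, then \eqref{eqn:exact} shows that $dJ_j$ has values in $\dd\bar C_{j+1}$, and this determines $J_{j+1}$. In the pseudoinverse notation of \cite[\S9.5]{CCK20}, these forms are $J_0=(I-i_W^\dagger)c$ and $J_{j+1}=\partial_W^\dagger dJ_j$, taken for the protocol $\beta\gamma$.

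\begin{defn}\label{defn:an}
The \emph{analytical hypercurrent} is given on an $m$-simplex $\sigma\in R$ by
\[
\Jan(\sigma\otimes c)=\int_{\Delta^m}\sigma^\ast J_m^c\qquad(c\in\bar C_0),
\]
and by $\Jan(\sigma\otimes c)=0$ when $c$ has positive degree.
\end{defn}

This is a chain map, by Stokes' theorem, \eqref{eqn:continuity}, and the vanishing of $J_m^c$ when $c$ is a boundary. If $\sigma$ is a $0$-simplex and $c\in\bar C_0$, then $\dd\Jan(\sigma\otimes c)=\dd c$. Thus $\Jan$ meets every requirement of Definition \ref{defn:top} except that it need not be carried by $\tau$.

\section{The Quantization Theorem}\label{sec:quant}

\subsection{The low temperature limit}
The missing requirement holds up to a negligible error.

\begin{prop}\label{prop:estimate}
Let $\sigma\in R$ be an $m$-simplex and let $c\in\bar C_0$. There is a $\delta>0$ such that every cell outside $\tau(\sigma)$ has coefficient $O(\beta^me^{-\beta\delta})$ in $\Jan(\sigma\otimes c)$.
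\end{prop}

\begin{proof}[Proof of Theorem \ref{bigthm:quant}, given Proposition \ref{prop:estimate}]
Let $\mathcal F$ be the vector space of all functions $[1,\infty)\to\R$, and let $V$ be its quotient by the subspace of negligible functions. Since $\bar C$ is finite dimensional, $\bar C\otimes\mathcal F$ is the space of $\bar C$-valued functions of $\beta$. The family $\Jan-\J$ therefore defines a chain map
\[
F\colon R_\ast\otimes\bar C\to\bar C\otimes\mathcal F\to\bar C\otimes V .
\]
We have $\dd F=0$ in degree zero, and $F$ is carried by $\tau$ by Proposition \ref{prop:estimate}. Lemma \ref{lem:carrier}(b) gives $F=\partial K+K\partial$. Lifting the values of $K$ on a basis to $\bar C\otimes\mathcal F$, we obtain the required maps $K_\beta$.

The chain maps $\Jan-(\partial K_\beta+K_\beta\partial)$ represent the classes of the $\Jan$ and converge simplexwise to $\J$. This proves the last assertion of the theorem.
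\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Write $k=k_\sigma$ and $T=T_\sigma$. Pull back the weights and the forms $J_j=J_j^c$ to $\Delta^m$, keeping their names. Orthogonality, \eqref{eqn:continuity} and \eqref{eqn:closed} are preserved. By compactness, the $1$-forms $dW(x)$ are bounded, and the weights of distinct $(p+k)$-cells differ by at least some $\delta>0$.

For a form $\phi$ on $\Delta^m$, let $\|\phi\|$ be the supremum of the norms of its coefficients in fixed affine coordinates. Lemmas \ref{lem:bound} and \ref{lem:tree} apply to each coefficient of an orthogonal form at each point. All implied constants below are independent of $\beta$.
\medskip

\noindent\emph{Step 1: Polynomial growth.}
Define a $\bar C_j$-valued $(j+1)$-form $L_j$, one cell at a time, by
\begin{equation}\label{eqn:L}
L_j(x)=dJ_j(x)+\beta\,dW(x)\wedge J_j(x).
\end{equation}
For a fixed $z\in Z_j$, the Leibniz rule gives
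\[
\langle L_j,z\rangle_{\beta W}=d\langle J_j,z\rangle_{\beta W}=0 .
\]
So $L_j$ is orthogonal. By \eqref{eqn:closed}, only the second term of \eqref{eqn:L} contributes to $\dd L_j$. Lemma \ref{lem:bound} then gives $\|L_j\|=O(\beta\|J_j\|)$, and \eqref{eqn:L} gives the same bound for $\|dJ_j\|$. Applying Lemma \ref{lem:bound} to \eqref{eqn:continuity}, we find that $\|J_0\|=O(1)$ and
\begin{equation}\label{eqn:growth}
\|J_{j+1}\|\le M\|dJ_j\|=O(\beta\|J_j\|)\qquad(j<n).
\end{equation}
Hence $\|J_j\|=O(\beta^j)$ and $\|L_j\|=O(\beta^{j+1})$ for all $j$.
\medskip

\noindent\emph{Step 2: Exponential decay.}
Let $x$ be a $(p+k)$-cell outside $T$. Lemma \ref{lem:tree} applies to both $J_k$ and $L_k$, and yields
\begin{equation}\label{eqn:off}
\|J_k(x)\|=O(\beta^ke^{-\beta\delta}),\qquad
\|L_k(x)\|=O(\beta^{k+1}e^{-\beta\delta}).
\end{equation}
By \eqref{eqn:L}, we also have $\|dJ_k(x)\|=O(\beta^{k+1}e^{-\beta\delta})$. But $dJ_k$ has values in $Z_k$, so \eqref{eqn:cycle} expresses it in terms of these coefficients alone. Thus $\|dJ_k\|=O(\beta^{k+1}e^{-\beta\delta})$, and repeated use of \eqref{eqn:growth} gives
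\begin{equation}\label{eqn:above}
\|J_j\|=O(\beta^je^{-\beta\delta})\qquad(k<j\le n).
\end{equation}

Now integrate $J_m$ over $\Delta^m$. The assertion follows from \eqref{eqn:off} if $m=k$, and from \eqref{eqn:above} if $m>k$. If $m<k$, then $\tau(\sigma)_m=\bar C_m$ and there is nothing to prove.
\end{proof}

\subsection{An example}\label{subsec:example}
The following computation is not used in the proof. It explains the choice of topology in Theorem \ref{bigthm:quant}.

Let $[p,q]=[0,1]$, and let $X$ have two vertices $v_0,v_1$ and two edges $x_0,x_1$, both running from $v_0$ to $v_1$. On $\Sigma=\R^2\setminus\{0\}$, with coordinates $(s,t)$, take
\[
W(v_0)=W(x_0)=0,\qquad W(v_1)=s,\qquad W(x_1)=t .
\]
Set $g(s)=(1+e^{\beta s})^{-1}$. For $c=v_0$, the forms of \S\ref{sec:an} are
\[
J_0=v_0+g(s)(v_1-v_0),\qquad
J_1=\bigl(x_0+g(t)(x_1-x_0)\bigr)\,dg(s).
\]
The counterclockwise boundary $Q_r$ of the square $[-r,r]^2$ is a sum of four small $1$-simplices, and integration gives
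\[
\Jan(Q_r\otimes v_0)=\tanh^2(\beta r/2)\,(x_0-x_1).
\]
Hence $\J(Q_r\otimes v_0)=x_0-x_1$, by Addendum \ref{bigadd:cycles}.

Suppose that $R$ contains the sides of $Q_{1/i}$ for every integer $i\ge1$. Consider the set of degree zero linear maps $F\colon R_\ast\otimes\bar C\to\bar C$ such that
\[
|F(Q_{1/i}\otimes v_0)-(x_0-x_1)|<\tfrac12\qquad\text{for all }i.
\]
No two of the squares share a side, so this set is open in the box topology. It contains $\J$ and is invariant under adding null homotopic maps. However, it contains none of the $\Jan$, since $\tanh(\beta/(2i))\to0$ as $i\to\infty$. So the classes do not converge in the quotient of the box topology.

\end{document}
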